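\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OU}{\mathsf{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[The law of the spherical nodal length]{The Law of the Nodal Length of Random Spherical Harmonics Beyond the Sample Trispectrum}
\author{Claude}
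\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodal length of a random spherical harmonic of degree $\ell$ is known to agree with the sample trispectrum up to a remainder bounded in $L^2$. We prove that this remainder has a non-Gaussian limit law, and we identify it. We also show that the centred nodal length is within $O(\ell^{-\delta})$, in total variation, of an explicit weighted sum of independent chi-square variables. This yields an Edgeworth expansion to every order, Cram\'er--Petrov tail asymptotics, and the exact rate $(\log\ell)^{-3/2}$, with its constant, in the Central Limit Theorem for the total variation, Kolmogorov and Wasserstein distances.
\end{abstract}

\begin{itemize}
\item \textbf{AMS Classification}: 60G60, 60F05, 60H07, 33C55.
\item \textbf{Keywords and Phrases}: Nodal Length, Spherical Harmonics, Sample Trispectrum, Edgeworth Expansion, Total Variation.
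\end{itemize}

\section{Introduction and Main Results}

\subsection{Background}

Let $\lambda=\ell(\ell+1)$ and $N=2\ell+1$, and let $\{Y_{\ell m}\}_{|m|\le\ell}$ be a real orthonormal basis of the solutions of $\Delta u+\lambda u=0$ on the unit sphere $\Sp$. The random spherical harmonic of degree $\ell$ is
\[
f(x)=f_\ell(x)=\sqrt{\frac{4\pi}{N}}\sum_{m=-\ell}^{\ell}a_{\ell m}Y_{\ell m}(x),
\]
with independent standard Gaussian coefficients. Its covariance is $P_\ell(\cos d(x,y))$, where $P_\ell$ is the Legendre polynomial. The nodal length $\LL_\ell=\operatorname{len}f_\ell^{-1}(0)$ has mean $2\pi\sqrt{\lambda/2}$, and Wigman \cite{Wig} proved that
\[
\sigma_\ell^2:=\var\LL_\ell=\tfrac1{32}\log\ell+O(1).
\]
Write $H_n$ for the Hermite polynomials, $\widetilde X=(X-\E X)/\sqrt{\var X}$, and $\NN$ for a standard Gaussian variable, with density $\phi$ and distribution function $\Phi$. Marinucci, Rossi and Wigman \cite{MRW} compared $\LL_\ell$ with the rescaled sample trispectrum
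\[
\MM_\ell:=-\frac1{96}\sqrt{\frac\lambda2}\int_{\Sp}H_4(f_\ell(x))\,dx,
\]
and proved that
\begin{equation}\label{MRW}
\E\big[(\widetilde\LL_\ell-\widetilde\MM_\ell)^2\big]=O\Big(\frac1{\log\ell}\Big),\qquad
d_W(\widetilde\LL_\ell,\NN)=O\Big(\frac1{\sqrt{\log\ell}}\Big).
\end{equation}
Here $d_W$ is the Wasserstein distance. We write $d_{Kol}$ and $d_{TV}$ for the Kolmogorov and total variation distances.

\subsection{Main Results}

We replace both bounds in \eqref{MRW} by exact asymptotics. For $j\ge0$ put $n_j=4j+1$ and $p_j=4^{-j}\binom{2j}{j}$, let $p_{-1}=0$, and define
\[
c_j=\frac{\pi}{8\sqrt2}\,p_{j-1}p_{j+1},\qquad
d_j=-\frac{\pi}{8\sqrt2}\,\frac{p_j^2}{(2j-1)(j+1)}.
\]
Let $Q_j$ be a chi-square variable with $n_j$ degrees of freedom, minus its mean. The variables $\NN,Q_0,Q_1,\dots$ are independent of each other and of $f_\ell$. Our first result describes what the trispectrum misses.

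\begin{theorem}\label{thmR}
Let $\mathcal R_\ell:=\LL_\ell-\E\LL_\ell-\MM_\ell$. There exist $\tau>0$ and $\delta>0$ such that, as $\ell\to\infty$,
\[
\E\mathcal R_\ell^2=\frac16+\tau^2+O(\ell^{-\delta}),\qquad
d_W\Big(\mathcal R_\ell,\ \tau\NN+\sum_{j\ge0}d_jQ_j\Big)=O(\ell^{-\delta}),
\]
and
\[
\E\big[(\widetilde\LL_\ell-\widetilde\MM_\ell)^2\big]=\frac{32(\frac16+\tau^2)}{\log\ell}+O\Big(\frac1{\log^2\ell}\Big).
\]
\end{theorem}

The constant $\tau$ is given by the integral \eqref{tau}. Theorem \ref{thmR} shows that the first bound in \eqref{MRW} has the right order. The second does not, as we shall deduce from the following description of the law of $\LL_\ell$.

\begin{theorem}\label{thmL}
There exist $v\in\R$, $a>0$ and $\delta>0$ such that
$\sigma_\ell^2=\frac1{32}\log\ell+v+O(\ell^{-\delta})$ and
\[
d_{TV}\big(\LL_\ell-\E\LL_\ell,\ \mathcal Y_\ell\big)=O(\ell^{-\delta}),\qquad
\mathcal Y_\ell:=-\sum_{1\le j\le a\sqrt\ell}c_jQ_j .
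\]
The constant $a$ is determined by $\var\mathcal Y_\ell-\sigma_\ell^2\to0$.
\end{theorem}

For $|z|<1/(2c_1)\approx4.8$ define
\[
\Psi(z):=\prod_{j\ge1}\bigg(\frac{e^{c_jz-c_j^2z^2}}{\sqrt{1+2c_jz}}\bigg)^{n_j}=1+\sum_{n\ge3}b_nz^n,
\qquad b_3=-\frac43\sum_{j\ge1}n_jc_j^3\approx-0.0099 .
\]

\begin{corollary}\label{corE}
For every $M\ge3$, uniformly over Borel sets $B\subset\R$,
\begin{equation}\label{edge}
\PP(\widetilde\LL_\ell\in B)=\int_B\Big(1+\sum_{n=3}^M\frac{b_n}{\sigma_\ell^n}H_n(x)\Big)\phi(x)\,dx+O_M(\sigma_\ell^{-M-1}).
\end{equation}
Moreover, for $*\in\{Kol,TV,W\}$,
\[
d_*(\widetilde\LL_\ell,\NN)=\frac{C_*|b_3|}{\sqrt{2\pi}}\Big(\frac{32}{\log\ell}\Big)^{3/2}+O\Big(\frac1{\log^2\ell}\Big),
\]
where $C_{Kol}=1$, $C_{TV}=1+4e^{-3/2}$ and $C_W=4e^{-1/2}$.
\end{corollary}

\begin{corollary}\label{corT}
There is $t_0>0$ such that, uniformly for $0\le x\le t_0\sigma_\ell$,
\[
\frac{\PP(\pm\widetilde\LL_\ell\ge x)}{1-\Phi(x)}=\Psi\Big(\pm\frac x{\sigma_\ell}\Big)+O\Big(\frac1{\sigma_\ell}\Big).
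\]
In this range, the ratio tends to $1$ if and only if $x=o(\sqrt{\log\ell})$.
\end{corollary}

\subsection{Discussion and Related Literature}

To our knowledge, \eqref{MRW} was the best available rate for $\widetilde\LL_\ell$, and convergence in total variation was not known. A version of \eqref{MRW} for shrinking caps is due to Todino \cite{Tod}. Macci, Rossi and Todino \cite{MRT} recorded the bound $O((\log\ell)^{-1/4})$ for $d_{Kol}$, and proved a moderate deviation principle for $x=o(\sqrt{\log\log\ell})$. They left open whether Cram\'er--Petrov expansions hold for the nodal length; Corollary \ref{corT} answers this for the whole sphere.

More was known for smoother functionals. The trispectrum was studied in \cite{MW}. Caramellino, Giorgio and Rossi \cite{CGR} obtained total variation bounds for smooth functionals of Hermite rank two. Optimal rates in a fixed chaos are given in \cite{NPopt}, and Edgeworth expansions on finite sums of chaoses in \cite{Man}. These results do not cover $\LL_\ell$, whose chaos expansion is infinite and converges slowly. The absolute continuity and Malliavin regularity of nodal volumes were studied by Angst and Poly \cite{AP} and by Peccati and Stecconi \cite{PS}.

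The variables $Q_j$ arise from the low-frequency components of $f_\ell^2$, which are approximately Gaussian. For planar waves, the corresponding Gaussian limit is described by Gass, Peccati and Stecconi \cite{GPS}. On the torus, the fourth chaos of the nodal length was written as a quadratic form in second-chaos variables in \cite{MPRW}. On the sphere we diagonalise it exactly.

Several of our tools are adapted from elsewhere. We use second order Poincar\'e inequalities \cite{Cha,NPR}, a passage to higher derivatives in the spirit of \cite{AW}, and a differential equation for the characteristic function as in the Stein--Tikhomirov method. Upgrading to total variation by integration by parts is also a known idea, see \cite{BCP}. Here we differentiate along a single linear vector field, for which the singular derivative of $\LL_\ell$ can be controlled. The corollaries follow from Theorem \ref{thmL} by the standard arguments of mod-Gaussian convergence \cite{FMN}.

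We have not optimised $\delta$ or $t_0$. We make no claim about the moments of $\LL_\ell$ of order above two, which total variation does not control.

\subsection{Outline of the paper}

Section \ref{secL2} analyses the chaos expansion. In Section \ref{secMain} we deduce the main results from two Key Propositions, which are proved in Sections \ref{secKey1} and \ref{secKey2}. Appendix \ref{appA} collects standard estimates, and Appendix \ref{appB} treats the chaoses of order at least six. Throughout, $\ell$ is large, and $C,c,\delta$ are positive absolute constants that may change from line to line.

\section{The $L^2$ Expansion of the Nodal Length}\label{secL2}

\subsection{Notation}

Let $\HH$ be the space of harmonics of degree $\ell$, with scalar product $\frac N{4\pi}\int uu'$. Then $f$ is a standard Gaussian vector in $\HH$. As in \cite{NP}, $I_q$ denotes multiple integrals, $D$ the gradient on $\HH$, $D^*$ its adjoint, and $\OU=-D^*D$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|$ for the Hilbert--Schmidt norm. For a symmetric operator $A$ on $\HH$ and $W=I_q(g)$,
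\begin{equation}\label{lin}
\langle DW,Af\rangle=qI_q(A\otimes_1g)+\tr(AD^2W).
\end{equation}
The first term lies in the $q$-th chaos and has $L^2$ norm at most $q\|A\|_\op\|W\|_2$. The second lies in the chaos of order $q-2$.

In a measurable orthonormal frame on $\Sp$, set
\[
\xi_0=f,\qquad \bar\xi=(\xi_1,\xi_2)=\sqrt{2/\lambda}\,\nabla f,\qquad \xi_\alpha(x)=\langle f,e_\alpha(x)\rangle .
\]
At each point these are independent standard Gaussian variables. Put $F=\LL_\ell-\E\LL_\ell$ and $G(\xi)=\delta_0(\xi_0)|\bar\xi|$, where $\delta_0$ is the Dirac mass. By \cite[Section 2]{MRW}, the chaos components of $F$ are
\[
F_q=\sqrt{\lambda/2}\int_{\Sp}G_q(\xi(x))\,dx\qquad(q\ge1),
\]
where $G_q$ is the degree $q$ part of the Hermite expansion of $G$. Equivalently, $G_q$ is the Wick ordering of the degree $q$ Taylor term of
\begin{equation}\label{gen}
\E G(z+\xi)=\frac12e^{-z_0^2/2}\Big(1+\frac{|\bar z|^2}4-\frac{|\bar z|^4}{64}+\frac{|\bar z|^6}{768}-\cdots\Big).
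\end{equation}
The odd components vanish. Green's formula gives $\int|\bar\xi|^2=2\int\xi_0^2$ and $\int\xi_0^2|\bar\xi|^2=\frac23\int\xi_0^4$, as identities between polynomials on $\HH$. Hence $F_2=0$ and, with colons denoting Wick ordering,
\begin{equation}\label{F4}
F_4=\sqrt{\frac\lambda2}\int_{\Sp}{:}\,\frac{\xi_0^4}{48}-\frac{|\bar\xi|^4}{128}\,{:}\ dx .
\end{equation}

\subsection{The fourth chaos}

By the Clebsch--Gordan rule, the space of symmetric operators on $\HH$ is $\HH^{\odot2}=E_0\oplus\dots\oplus E_\ell$, where $E_j$ is isomorphic to the space of harmonics of degree $2j$ and has dimension $n_j$. A symmetric tensor $g\in\HH^{\otimes4}$ acts on $\HH^{\odot2}$ by contraction. If $g$ is rotation invariant, this action is scalar on each $E_j$, by Schur's lemma.

\begin{lemma}\label{lemDiag}
For $0\le j\le\ell$ let $\mu_j=2j(2j+1)$ and
\[
\gamma_j=\frac{p_j^2\,p_{\ell-j}}{(2\ell+2j+1)\,p_{\ell+j}},\qquad
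\nu_j=-\frac\pi{24}\sqrt{\frac\lambda2}\,\gamma_j,\qquad
m_j=\frac{\mu_j}{\mu_j-2}-\frac{\mu_j}{2\lambda}\Big(4-\frac{\mu_j}\lambda\Big).
\]
The kernels of $\MM_\ell$ and $F_4$ act on $E_j$ as $\nu_j$ and $\nu_jm_j$, respectively.
\end{lemma}

\begin{proof}
Take $B=\sum_is_i\,u_i\otimes u_i\in E_j$ with $\|B\|=1$, and put
\[
b=\sum_is_iu_i^2,\qquad T=\frac2\lambda\sum_is_i\,du_i\otimes du_i .
\]
The map $B\mapsto b$ is equivariant, so $\Delta b=-\mu b$ with $\mu=\mu_j$. Composed with its adjoint, this map gives the integral operator with kernel $P_\ell^2$. Adams' formula $\frac12\int_{-1}^1P_\ell^2P_{2j}=\gamma_j$ therefore yields $\int b^2=4\pi\gamma_j$. This is the value on $B\otimes B$ of the kernel of $\int\xi_0^4$, which proves the claim for $\MM_\ell$.

Let the superscript $\circ$ denote the traceless part. The symmetric kernel of $\int|\bar\xi|^4$ takes on $B\otimes B$ the value
\[
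\frac13\int\big((\tr T)^2+2|T|^2\big)=\frac23\int\big((\tr T)^2+|T^\circ|^2\big).
\]
From $\Delta(u^2)=2|du|^2-2\lambda u^2$ we get $\tr T=(2-\mu/\lambda)b$. From $\dv(du\otimes du)^\circ=\Delta u\,du$ we get $\dv T^\circ=-db$. On the unit sphere $\dv(\nabla^2b)^\circ=(1-\mu/2)\,db$, and a traceless symmetric tensor with zero divergence vanishes, since it corresponds to a holomorphic quadratic differential. Thus $T^\circ=\frac2{\mu-2}(\nabla^2b)^\circ$. Integrating by parts,
\[
\int|T^\circ|^2=\frac2{\mu-2}\int|db|^2=\frac{2\mu}{\mu-2}\int b^2 .
\]
By \eqref{F4}, the eigenvalue for $F_4$ is
\[
4\pi\gamma_j\sqrt{\frac\lambda2}\,\bigg[\frac1{48}-\frac1{192}\Big(\big(2-\tfrac\mu\lambda\big)^2+\frac{2\mu}{\mu-2}\Big)\bigg]=\nu_jm_j.\qedhere
\]
\end{proof}

We treat $F$ and $\mathcal R_\ell$ together. For $\beta\in\{0,1\}$ let
\[
w_j:=-\frac{\pi}{8\sqrt2}\,p_j^2\Big(\frac{\mu_j}{\mu_j-2}-\beta\Big),
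\]
so that $w_j=-c_j$ if $\beta=0$, and $w_j=d_j$ if $\beta=1$. By Stirling's formula, $r_j:=\pi(j+\frac14)p_j^2=1+O((j+1)^{-2})$. Consequently
\begin{equation}\label{eig}
\begin{aligned}
6\nu_j(m_j-\beta)&=w_j+O(\ell^{-1})&&(j\le\ell/2),\\
|\nu_j(m_j-\beta)|&\le C\big((j+1)^{-1}+\ell^{-1/2}\big)&&(j\le\ell).
\end{aligned}
\end{equation}

\begin{lemma}\label{lemVar}
Up to errors $O(\ell^{-1}\log\ell)$, the quantities $\var\MM_\ell-\frac1{32}\log\ell$ and $\cov(\MM_\ell,F_4-\MM_\ell)$ are constants, and
\[
\var(F_4-\MM_\ell)=\frac16=2\sum_{j\ge0}n_jd_j^2 .
\]
\end{lemma}

\begin{proof}
Put $v_j=24n_j\nu_j^2$. The variance of $\MM_\ell$, the covariance, and the variance of $F_4-\MM_\ell$ equal $\sum_jv_j(m_j-1)^k$ for $k=0,1,2$, respectively. We have
\begin{align*}
48v_j&=\frac{r_j^2\,r_{\ell-j}\,\ell^2\,(1+O(\ell^{-1}))}{(j+\frac14)(\ell-j+\frac14)(\ell+j)}\\
&=\frac{r_j^2}{j+\frac14}+\frac{r_{\ell-j}}{2(\ell-j+\frac14)}-\frac1{2(\ell+j)}
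+O\Big(\frac1{\ell(j+1)}+\frac1{\ell(\ell-j+1)}\Big).
\end{align*}
Summing over $j$ settles the case $k=0$. Next, with $x=j/\ell$,
\[
m_j-1=\frac1{(2j-1)(j+1)}-8x^2(1-x^2)+O(\ell^{-1}).
\]
The first term produces a convergent series, the second a Riemann sum, and their product is negligible. For $k=1,2$ we obtain
\[
\sum_jv_j(m_j-1)^k=\frac{\pi^2}{192}\sum_{j\ge0}\frac{n_jp_j^4}{(2j-1)^k(j+1)^k}
+\int_0^1\frac{(-8x^2(1-x^2))^k}{48\,x(1-x^2)}\,dx+O\Big(\frac{\log\ell}\ell\Big).
\]
Parseval's identity for the classical expansion
\[
\sqrt{1-x^2}=-\frac\pi4\sum_{j\ge0}\frac{n_jp_j^2}{(2j-1)(j+1)}P_{2j}(x)
\]
shows that the series with $k=2$ equals $32/(3\pi^2)$. Hence the limit for $k=2$ is $\frac1{18}+\frac19=\frac16$, and also $2\sum n_jd_j^2=\frac16$.
\end{proof}

\subsection{The higher chaoses}

The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{lemHigh}
Let $\Sigma_\ell(t)=\sum_{q\ge6}t^q\,\E F_q^2$ for $0\le t\le1$. There is $\tau>0$ such that
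\[
\Sigma_\ell(1)=\tau^2+O(\ell^{-\delta}),\qquad \Sigma_\ell(1)-\Sigma_\ell(t)\le C(1-t)^\delta .
\]
\end{lemma}

\section{Proof of the Main Results}\label{secMain}

The first Key Proposition identifies the law at the level of characteristic functions. The second shows that the law of $F$ has little structure at small scales.

\begin{proposition}\label{Key1}
Let $\beta\in\{0,1\}$, $X=F-\beta\MM_\ell$ and $J=\lfloor\ell^{1/10}\rfloor$. There is $\varsigma=\varsigma(\ell,\beta)\ge0$ such that $X'=\varsigma\NN+\sum_{j=0}^Jw_jQ_j$ satisfies $\var X'=\var X+O(\ell^{-\delta})$ and
\[
\big|\E e^{isX}-\E e^{isX'}\big|\le C(1+|s|)^2\ell^{-\delta}\qquad(s\in\R).
\]
\end{proposition}

\begin{proposition}\label{Key2}
For $0<h\le1$,
\[
d_{TV}(F,F+h\NN)\le C\big(h^{1/3}+h^{-1/3}\ell^{-1/6}\big).
\]
\end{proposition}

\subsection{Proof of Theorems \ref{thmR} and \ref{thmL}}

The formulas for $\E\mathcal R_\ell^2$ and $\sigma_\ell^2$ follow from Lemmas \ref{lemVar} and \ref{lemHigh} by orthogonality. The correlation $\varrho$ of $\LL_\ell$ and $\MM_\ell$ is positive, and
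\[
1-\varrho^2=\frac1{\sigma_\ell^2}\Big(\E\mathcal R_\ell^2-\frac{\cov(\MM_\ell,\mathcal R_\ell)^2}{\var\MM_\ell}\Big).
\]
The covariance here is bounded by Lemma \ref{lemVar}. Since $\E[(\widetilde\LL_\ell-\widetilde\MM_\ell)^2]=2(1-\varrho)$, the last formula of Theorem \ref{thmR} follows.

Let $Y=\tau\NN'+\sum_{j\ge0}d_jQ_j$ if $\beta=1$, where $\NN'$ is an independent copy of $\NN$, and let $Y=\mathcal Y_\ell$ if $\beta=0$. Since $2n_jc_j^2=\frac1{16j}+O(j^{-2})$, exactly one choice of $a$ gives $\var\mathcal Y_\ell=\sigma_\ell^2+O(\ell^{-\delta})$. We claim that in both cases, for some $\delta\le1$,
\begin{equation}\label{cf}
\big|\E e^{isX}-\E e^{isY}\big|\le C(1+|s|)^3\ell^{-\delta}.
\end{equation}
If $\beta=1$, then $\sum_{j>J}n_jd_j^2=O(J^{-4})$. Comparing variances gives $\varsigma^2=\tau^2+O(\ell^{-\delta})$, and \eqref{cf} follows from Proposition \ref{Key1}. If $\beta=0$, the terms of $\mathcal Y_\ell$ with $j>J$ have total variance $\varsigma^2+O(\ell^{-\delta})$. The characteristic function of their sum differs from that of a Gaussian variable of the same variance by at most $C|s|^3\sum_{j>J}n_jc_j^3\le C|s|^3/J$. This again gives \eqref{cf}.

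Take $h=\ell^{-\delta/8}$, with $\delta$ as in \eqref{cf}. By Fourier inversion, the densities of $X+h\NN$ and $Y+h\NN$ differ by $O(h^{-4}\ell^{-\delta})=O(\ell^{-\delta/2})$. Both variables have second moment $O(\log\ell)$. Integrating over $|x|\le\ell^{\delta/4}$ and using Chebyshev's inequality elsewhere, we find
\begin{equation}\label{smoothed}
d_{TV}(X+h\NN,Y+h\NN)=O(\ell^{-\delta/4}).
\end{equation}
By a maximal coupling and the Cauchy--Schwarz inequality, $d_W(X,Y)\le2h+O(\ell^{-\delta/8}\sqrt{\log\ell})$. This completes the proof of Theorem \ref{thmR}.

Finally, $\mathcal Y_\ell$ has the independent summand $-c_1Q_1$, whose density has bounded variation. Hence $d_{TV}(\mathcal Y_\ell,\mathcal Y_\ell+h\NN)\le Ch$. Together with \eqref{smoothed} and Proposition \ref{Key2}, this proves Theorem \ref{thmL}. \qed

\subsection{Proof of Corollaries \ref{corE} and \ref{corT}}

Write $\sigma=\sigma_\ell$ and $\mathcal Y=\mathcal Y_\ell$. Uniformly for complex $|z|\le2$,
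\begin{equation}\label{mod}
\E e^{z\mathcal Y}=e^{\sigma^2z^2/2}\,\Psi(z)\,(1+O(\ell^{-\delta})).
\end{equation}
For $|t|\le1$, let $\pi_t$ and $\varphi_t$ be the density and characteristic function of $(\mathcal Y-t\sigma^2)/\sigma$ under the measure $e^{t\mathcal Y}d\PP/\E e^{t\mathcal Y}$. For $|u|\le\sigma$, \eqref{mod} gives
\[
\varphi_t(u)=e^{-u^2/2}\,\frac{\Psi(t+iu/\sigma)}{\Psi(t)}\,(1+O(\ell^{-\delta})),
\]
and by Cauchy's estimates the error term has derivative $O(\ell^{-\delta})$. For $|u|\ge\sigma$,
\[
|\varphi_t(u)|=\prod_{1\le j\le a\sqrt\ell}\Big(1+\frac{4c_j^2u^2}{\sigma^2(1+2c_jt)^2}\Big)^{-n_j/4}\le Ce^{-c\sigma^2}\Big|\frac u\sigma\Big|^{-5/2},
\]
and $|\varphi_t'(u)|\le C|u\varphi_t(u)|$. To obtain the first bound, keep the factor $j=1$ and bound the others by their values at $u=\sigma$.

We now expand $\Psi$ and use the inequalities $\|k\|_{L^1}\le C(\|\hat k\|_{L^2}+\|\hat k'\|_{L^2})$ and $\|k\|_{L^\infty}\le\|\hat k\|_{L^1}$. They give
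\begin{gather*}
\Big\|\pi_0-\Big(1+\sum_{n=3}^Mb_n\sigma^{-n}H_n\Big)\phi\Big\|_{L^1}=O_M(\sigma^{-M-1}),\\
\|\pi_t-\phi\|_{L^1}+\|\pi_t-\phi\|_{L^\infty}=O(\sigma^{-1}).
\end{gather*}
The first estimate and Theorem \ref{thmL} yield \eqref{edge}. The constants $C_{Kol},C_{TV},C_W$ are $\sqrt{2\pi}$ times $\max|H_2\phi|$, $\frac12\int|H_3|\phi$ and $\int|H_2|\phi$, respectively. For $d_W$, which is the $L^1$ distance between distribution functions, we apply \eqref{edge} with $M=7$ on $|x|\le\sigma^4$ and Chebyshev's inequality elsewhere. This proves Corollary \ref{corE}.

For $0\le x\le\sigma$ and $t=\pm x/\sigma$, \eqref{mod} gives
\[
\PP(\pm\mathcal Y\ge x\sigma)=(1+O(\ell^{-\delta}))\,\Psi(t)\,e^{-x^2/2}\int_0^\infty e^{-xy}\pi_t(\pm y)\,dy .
\]
Replacing $\pi_t$ by $\phi$ changes the integral by $O(\sigma^{-1}(1+x)^{-1})$, and turns it into $e^{x^2/2}(1-\Phi(x))\ge c/(1+x)$. For $x\le t_0\sigma$ we have $1-\Phi(x)\ge c\,\sigma^{-1}\ell^{-t_0^2/64}$. So, if $t_0$ is small, Theorem \ref{thmL} allows us to replace $\mathcal Y$ by $F$. Finally, $(\log\Psi)'(t)=-\sum_j4n_jc_j^3t^2/(1+2c_jt)$, so $\Psi$ is strictly decreasing on $[-1,1]$. This proves Corollary \ref{corT}. \qed

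\section{Proof of Proposition \ref{Key1}}\label{secKey1}

\subsection{Smoothing, and removal of the low modes}

Let $\epsilon=\ell^{-1/40}$, $t=\sqrt{1-\epsilon}$, and
\[
U:=F_4-\beta\MM_\ell+\sum_{q\ge6}t^qF_q .
\]
By Lemma \ref{lemHigh}, both $\|X-U\|_2$ and $\var X-\var U$ are $O(\ell^{-\delta})$. It therefore suffices to treat $U$.

Let $(A_{jk})_{1\le k\le n_j}$ be an orthonormal basis of $E_j$. The operator $\sum_kA_{jk}^2$ commutes with rotations and has trace $n_j$. Hence
\begin{equation}\label{schur}
\sum_kA_{jk}^2=\frac{n_j}N\,\mathrm{Id},\qquad\|A_{jk}\|_\op^2\le\frac{n_j}N .
\end{equation}
Define
\[
Z_{jk}=\frac{I_2(A_{jk})}{\sqrt2},\qquad S=\sum_{j\le J}w_j\sum_k(Z_{jk}^2-1),\qquad R=U-S .
\]
We shall often use that $\sum_{j\le J}n_j|w_j|\le CJ$.

The product formula gives $Z_{jk}^2-1=\frac12I_4(A_{jk}\widetilde\otimes A_{jk})+2I_2(A_{jk}^2)$. The symmetrised tensor $A\widetilde\otimes A$ acts by $B\mapsto\frac13(\langle A,B\rangle A+2ABA)$. Therefore
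\[
R=I_2(\alpha\,\mathrm{Id})+I_4(g)+\sum_{q\ge6}t^qF_q,
\]
where $\alpha=O(J/N)$, the tensor $g$ is rotation invariant, and for $B\in E_j$
\[
gB=\Big(\nu_j(m_j-\beta)-\frac{w_j}6\mathbf 1_{j\le J}\Big)B-\sum_{j'\le J}\frac{w_{j'}}3\sum_kA_{j'k}BA_{j'k}.
\]
By \eqref{schur} and the Cauchy--Schwarz inequality, $B\mapsto\sum_kA_{j'k}BA_{j'k}$ has norm at most $n_{j'}/N$ on $\HH^{\odot2}$. With \eqref{eig}, this gives
\begin{equation}\label{gop}
\|g\|_\op\le C/J,\qquad\|gA_{jk}\|\le CJ/N\quad(j\le J).
\end{equation}
Also $\|g\|\le C\sqrt{\log\ell}$, by Lemma \ref{lemVar} and the bound $\sum_{j\le J}n_jw_j^2\le C\log\ell$. Since $qt^q\le C/\epsilon$ and $\Sigma_\ell(1)\le C$, we conclude that
\begin{equation}\label{sob}
\|\OU U\|_2+\|\OU R\|_2+\|DR\|_2\le C/\epsilon .
\end{equation}

\subsection{Derivative bounds}

For a symmetric tensor $T\in\HH^{\otimes n}$, let $[T]$ be the largest of its operator norms as a map $\HH^{\otimes i}\to\HH^{\otimes(n-i)}$, over $1\le i<n$.

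\begin{lemma}\label{lemHess}
We have $\|[D^5U]\|_2\le C\ell^{-1/6}$ and $\|[D^2R]\|_2\le C\ell^{-1/10}\log\ell$.
\end{lemma}

\begin{proof}
By Mehler's formula, $U$ differs by a polynomial of degree four from $\sqrt{\lambda/2}\int G^t(\xi(x))\,dx$. Here
\[
G^t(z)=\epsilon^{-1/2}\phi(tz_0/\sqrt\epsilon)\ \E|t\bar z+\sqrt\epsilon\,\bar\xi|,
\qquad|\nabla^5G^t(z)|\le C\epsilon^{-3}(1+|\bar z|).
\]
In particular $U$ is smooth, with derivatives of polynomial growth, and
\[
D^5U=\sqrt{\frac\lambda2}\sum_{\alpha_1,\dots,\alpha_5}\int\partial_{\alpha_1}\cdots\partial_{\alpha_5}G^t(\xi(x))\ e_{\alpha_1}(x)\otimes\dots\otimes e_{\alpha_5}(x)\,dx .
\]
Let $B\in\HH^{\otimes i}$ be a unit tensor, with $1\le i\le4$. The Gram kernel of the family $e_{\alpha_1}(x)\otimes\dots\otimes e_{\alpha_i}(x)$ is $O(\omega^i)$, by \eqref{decay}. Schur's test and \eqref{omega} give
\[
\int\langle B,e_{\alpha_1}(x)\otimes\dots\otimes e_{\alpha_i}(x)\rangle^2dx\le C\ell^{-i/2}\log\ell .
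\]
Applying this with $i$ and $5-i$, and using the Cauchy--Schwarz inequality,
\[
[D^5U]\le C\,\ell\,\epsilon^{-3}\,\ell^{-5/4}\log\ell\ \sup_x(1+|\bar\xi(x)|).
\]
The first claim follows from \eqref{sup}, since $\epsilon^{-3}\ell^{-1/4}=\ell^{-7/40}$.

For the second claim, apply \eqref{pisier} and then \eqref{tropp} to $D^nR$, viewed as a matrix $\HH^{\otimes i}\to\HH^{\otimes(n-i)}$. The two block matrices in \eqref{tropp} are then matrix forms of $D^{n+1}R$, so
\[
\|[D^nR]\|_2\le[\E D^nR]+C\sqrt{\log\ell}\ \|[D^{n+1}R]\|_2\qquad(n=2,3,4).
\]
Now $\E D^2R=2\alpha\,\mathrm{Id}$, $\E D^3R=0$, $\E D^4R=24g$ and $D^5R=D^5U$. The norm of $g$ on $\HH^{\otimes2}$ is at most $C/J$ by \eqref{gop}. The map $g:\HH\to\HH^{\otimes3}$ is equivariant, so it is a multiple of an isometry by Schur's lemma, and its norm is $\|g\|/\sqrt N$. Hence $[g]\le C/J$, and the claim follows.
\end{proof}

\begin{lemma}\label{lemDir}
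Let $\check R=-\OU^{-1}R$, and let $Z=Z_{jk}$ with $j\le J$. Each of
\[
\tfrac12|DZ|^2-1,\qquad\tfrac12\langle DU,DZ\rangle-2w_jZ,\qquad\langle D\check R,DZ\rangle
\]
has $L^2$ norm $O(\ell^{-1/6})$.
\end{lemma}

\begin{proof}
Write $A=A_{jk}$, so that $DZ=\sqrt2Af$. The first variable is $I_2(A^2)$, whose norm is at most $\sqrt2\|A\|_\op$.

For the other two we use \eqref{lin}. By \eqref{schur} and \eqref{sob}, the first terms in \eqref{lin} contribute $O(\epsilon^{-1}\sqrt{J/N})$ in total. It remains to consider
\begin{align*}
\tr(AD^2U)&=12\nu_j(m_j-\beta)I_2(A)+T,\\
\tr(AD^2R)&=2\alpha\tr A+12I_2(gA)+T,
\end{align*}
where $T=\sum_{q\ge6}t^q\tr(AD^2F_q)$. Since $T$ has no chaos of order below four, and $D^3T$ is the contraction of $D^5U$ with $A$,
\[
\|T\|_2\le\|D^3T\|_2\le\|[D^5U]\|_2\le C\ell^{-1/6}.
\]
By \eqref{eig}, the first line is $2\sqrt2\,w_jZ+O_{L^2}(\ell^{-1/6})$. By \eqref{gop} and $|\tr A|\le\sqrt N$, the second line is $O_{L^2}(\ell^{-1/6})$. Replacing $R$ by $\check R$ divides the $q$-th chaos by $q$, which preserves this bound.
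\end{proof}

\subsection{The characteristic function}

Let $\varphi(s)=\E e^{isU}$, and let $Z=Z_{jk}$ with $j\le J$. Since $Z=\frac12D^*DZ$, Lemma \ref{lemDir} gives
\begin{align*}
\E[Z^2e^{isU}]&=\tfrac12\E[|DZ|^2e^{isU}]+\tfrac{is}2\E[Z\langle DU,DZ\rangle e^{isU}]\\
&=\varphi(s)+2isw_j\,\E[Z^2e^{isU}]+O((1+|s|)\ell^{-1/6}).
\end{align*}
We solve for $\E[Z^2e^{isU}]$, using $|1-2isw_j|\ge1$, and sum. As $J\ell^{-1/6}\le\ell^{-1/15}$,
\begin{equation}\label{Spart}
\E[Se^{isU}]=is\,\varphi(s)\sum_{j\le J}\frac{2n_jw_j^2}{1-2isw_j}+O((1+|s|)\ell^{-1/15}).
\end{equation}

Next, $\E[Re^{isU}]=is\,\E[\langle DU,D\check R\rangle e^{isU}]$. By Lemma \ref{lemDir},
\[
\langle DS,D\check R\rangle=2\sum_{j\le J}w_j\sum_kZ_{jk}\langle DZ_{jk},D\check R\rangle=O_{L^1}(\ell^{-1/15}).
\]
The variable $\Gamma=\langle DR,D\check R\rangle$ has mean $\varsigma^2:=\E R^2$. Mehler's formula and Jensen's inequality give $\|D\check R\|_2\le\|DR\|_2$ and $\|[D^2\check R]\|_2\le\|[D^2R]\|_2$. Hence, by \eqref{pisier} with $p=1$, Lemma \ref{lemHess} and \eqref{sob},
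\[
\E|\Gamma-\varsigma^2|\le C\,\E|D\Gamma|\le C\,\|[D^2R]\|_2\,\|DR\|_2=O(\ell^{-1/15}).
\]
Thus $\langle DU,D\check R\rangle=\varsigma^2+O_{L^1}(\ell^{-1/15})$. Combining this with \eqref{Spart},
\[
\varphi'(s)=-s\Big(\varsigma^2+\sum_{j\le J}\frac{2n_jw_j^2}{1-2isw_j}\Big)\varphi(s)+O((1+|s|)\ell^{-1/15}).
\]
The function $\varphi_*(s)=\E e^{isX'}$ solves this equation with no error term. It does not vanish, and its modulus decreases with $|s|$. Variation of constants therefore gives $|\varphi(s)-\varphi_*(s)|\le C(1+|s|)^2\ell^{-1/15}$.

It remains to compare variances. We have $\E[RU]=\E\langle DU,D\check R\rangle=\varsigma^2+O(\ell^{-1/15})$. Since $U$ is orthogonal to the chaoses of order $0$ and $2$,
\[
\E[(Z^2-1)U]=\tfrac12\E[Z\langle DU,DZ\rangle]=2w_j+O(\ell^{-1/6}).
\]
Summing, $\var U=\varsigma^2+2\sum_{j\le J}n_jw_j^2+O(\ell^{-1/15})$, as required. \qed

\section{Proof of Proposition \ref{Key2}}\label{secKey2}

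Let $V$ be the Killing field of unit-speed rotation about the polar axis. Let $A$ be the positive multiple of $3V^2+\lambda$, acting on $\HH$, for which $\|A\|=1$. The eigenvalues of $3V^2+\lambda$ are $\lambda-3m^2$, $|m|\le\ell$, so the multiple is of order $\ell^{-5/2}$. The operator $A$ is a component of the traceless symmetric tensor formed from the three infinitesimal rotations, so $A\in E_1$. The variable $Z=I_2(A)/\sqrt2$ is a weighted sum of independent centred squares of Gaussian variables, with weights $O(\ell^{-1/2})$. By the Berry--Esseen theorem,
\begin{equation}\label{BE}
d_{Kol}(Z,\NN)\le C\ell^{-1/2}.
\end{equation}

Let $\chi_\kappa$, $0<\kappa\le1$, be a smooth even probability density supported in $[-\kappa,\kappa]$, and put
\[
F^\kappa=\int_{\Sp}\chi_\kappa(f)|\nabla f|\,dx-\E\LL_\ell .
\]
By Crofton's formula, level curves of $f$ have length at most $2\pi\ell$. The co-area formula then shows that $F^\kappa\to F$ almost surely and in $L^2$ as $\kappa\to0$. Each $F^\kappa$ is locally Lipschitz on $\HH$, with a gradient of polynomial growth.

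\begin{lemma}\label{lemFlow}
Let $\alpha_\ell=12\sqrt2\,\nu_1m_1$, which tends to $-2\sqrt2\,c_1\ne0$. Then
\[
\limsup_{\kappa\to0}\E\big|\langle DF^\kappa,Af\rangle-\alpha_\ell Z\big|\le C\ell^{-1/6}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection on the chaoses of order at most two, and let $W=\langle DF^\kappa,Af\rangle$. By \eqref{lin}, $\Pi W=\langle DF_2^\kappa,Af\rangle+\tr(AD^2F_4^\kappa)$. As $\kappa\to0$, this converges in $L^2$ to $\tr(AD^2F_4)=\alpha_\ell Z$. It is thus enough to prove that $\E|W-\Pi W|\le C\ell^{-1/6}$, uniformly in $\kappa$.

Extend $\xi(x)$ to a standard Gaussian vector in $\R^5$ by adjoining the two normalised components $\xi_3,\xi_4$ of the traceless Hessian. Differentiating and integrating by parts,
\[
W=-\int\chi_\kappa(f)\,(Af)\,\dv\frac{\nabla f}{|\nabla f|}\,dx=\ell^{1/2}\int\chi_\kappa(\xi_0(x))\,\Theta_x(\xi(x))\,dx .
\]
The integration by parts is justified by regularising $|\nabla f|$, since $|\nabla^2f|/|\nabla f|$ is almost surely integrable. The function $(Af)(x)$ is linear in $\xi(x)$, with coefficients $O(\ell^{-1/2})$. Hence $\Theta_x$ is an even function with
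\[
|\Theta_x(\xi)|\le C|\xi|^2/|\bar\xi| .
\]
We split the integrand according to whether $|\bar\xi|<r$ or $|\bar\xi|\ge r$, where $r=\ell^{-2/3}$.

For the first part, $\E[\chi_\kappa(\xi_0)(1+|\xi|)^4|\bar\xi|^{-1}\mathbf 1_{|\bar\xi|<r}]\le Cr$. So its contributions to both $W$ and $\Pi W$ are $O_{L^1}(\ell^{1/2}r)=O_{L^1}(\ell^{-1/6})$.

Call the second part $\Lambda_x=\chi_\kappa(\xi_0)\Theta_x(\xi)\mathbf 1_{|\bar\xi|\ge r}$, and let $\Lambda_x^*=\Lambda_x-\Pi\Lambda_x$. For fixed $|\xi_0|\le1$, the mean square of $\Theta_x\mathbf 1_{|\bar\xi|\ge r}$ in the other variables is $O(\log\ell)$. Expanding first in $\xi_0$ and using \eqref{cramer}, we see that the $q$-th chaos of $\Lambda_x$ has squared norm at most $C(q+1)\log\ell$. Only even $q\ge4$ occur in $\Lambda_x^*$.

Let $\theta=d(x,y)$. By \eqref{decay} there is $C_0$ such that $\|\rho(x,y)\|_\op\le\frac12$ whenever $\ell\sin\theta\ge C_0$. For such pairs, \eqref{gebelein} gives
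\begin{equation}\label{far}
|\E\Lambda_x^*\Lambda_y^*|\le C\,\omega(x,y)^4\log\ell .
\end{equation}

For the remaining pairs, we use $|\E\Lambda_x^*\Lambda_y^*|\le\E|\Lambda_x\Lambda_y|+C\log\ell$. By $2|ss'|\le s^2+s'^2$ and symmetry,
\[
\E|\Lambda_x\Lambda_y|\le C\,\E\big[\chi_\kappa(f(x))\chi_\kappa(f(y))\,|\xi(x)|^4|\bar\xi(x)|^{-2}\mathbf 1_{|\bar\xi(x)|\ge r}\big].
\]
The right side does not depend on the frame, so we let the first frame vector at $x$ point towards $y$. Then $\xi_2(x)$ is independent of $f(y)$ and of $\xi'=(\xi_0,\xi_1,\xi_3,\xi_4)(x)$, and
\[
\E\big[(1+\xi_2^4)\min(r^{-2},\xi_2^{-2})\big]\le C/r .
\]
Write $f(y)=Pf(x)+\sqrt{1-P^2}\,\zeta$, where $P=P_\ell(\cos\theta)$ and $\zeta$ is standard Gaussian and independent of $f(x)$. Then $\E[|\xi'|^4\mid f(x),\zeta]\le C(1+f(x)^4+\zeta^4)$. Since $(1+u^4+z^4)\phi(u)\phi(z)$ is bounded,
\begin{equation}\label{near}
\E|\Lambda_x\Lambda_y|\le\frac Cr\iint\chi_\kappa(u)\,\chi_\kappa\big(Pu+\sqrt{1-P^2}\,z\big)\,du\,dz=\frac C{r\sqrt{1-P^2}} .
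\end{equation}
By \eqref{nondeg}, this is at most $C/(r\ell\sin\theta)$. Integrating \eqref{far} and \eqref{near} over their ranges,
\[
\E\Big(\ell^{1/2}\int\Lambda_x^*\,dx\Big)^2\le C\ell\,\big(\ell^{-2}\log^2\ell+\ell^{-2}r^{-1}\big)\le C\ell^{-1/3}.\qedhere
\]
\end{proof}

We can now prove the proposition. For $0<\eta\le1$ consider the vector field on $\HH$
\[
u=\frac{Z}{\alpha_\ell(Z^2+\eta)}\,Af .
\]
We have $D^*(Af)=\sqrt2Z$ and $DZ=\sqrt2Af$, and the derivative of $z/(z^2+\eta)$ is bounded by $1/\eta$. Hence $\E|D^*u|\le C/\eta$. By \eqref{BE}, $\E[\eta/(Z^2+\eta)]\le C(\eta^{1/2}+\ell^{-1/2})$. Since $|Z|/(Z^2+\eta)\le\eta^{-1/2}$, Lemma \ref{lemFlow} gives
\[
\limsup_{\kappa\to0}\E\big|1-\langle DF^\kappa,u\rangle\big|\le C\big(\eta^{1/2}+\eta^{-1/2}\ell^{-1/6}\big).
\]
Let $k:\R\to[-1,1]$ be continuous, and put $\Upsilon(x)=\E\int_x^{x+h\NN}k(y)\,dy$. Then $|\Upsilon|\le h$ and $\Upsilon'(x)=\E k(x+h\NN)-k(x)$. Gaussian integration by parts yields
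\[
\E\Upsilon'(F^\kappa)=\E\big[\Upsilon'(F^\kappa)(1-\langle DF^\kappa,u\rangle)\big]+\E[\Upsilon(F^\kappa)D^*u].
\]
Letting $\kappa\to0$, we obtain
\[
|\E k(F+h\NN)-\E k(F)|\le C\big(\eta^{1/2}+\eta^{-1/2}\ell^{-1/6}+h/\eta\big).
\]
Take $\eta=h^{2/3}$ and the supremum over $k$. \qed

\appendix

\section{Some Background Material}\label{appA}

\subsection{Covariances}

Let $\rho(x,y)=\E[\xi(x)\xi(y)^T]$, with $\xi\in\R^5$ as in Section \ref{secKey2}. The components of $\xi(x)$ are the coefficients of $f$ along the real harmonics of order $|m|\le2$ with pole $x$. So the entries of $\rho$ are bounded linear combinations of the Wigner functions $d^\ell_{mm'}(\theta)$, where $|m|,|m'|\le2$ and $\theta=d(x,y)$; see \cite[Chapter 3]{MP}. Each of these is a bounded multiple of $\sin^i(\theta/2)\cos^{i'}(\theta/2)P_n^{(i,i')}(\cos\theta)$, with $0\le i,i'\le4$ and $\ell-2\le n\le\ell$.

By \cite[Theorem 7.32.2]{Sze}, $P_n^{(i,i')}(\cos\theta)=O(\theta^{-i-1/2}n^{-1/2})$ for $1/n\le\theta\le\pi/2$. Using also $f(-x)=(-1)^\ell f(x)$, we get
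\begin{equation}\label{decay}
\|\rho(x,y)\|_\op\le C\omega(x,y),\qquad\omega(x,y):=(1+\ell\sin\theta)^{-1/2}.
\end{equation}
Direct integration gives
\begin{equation}\label{omega}
\int_{\Sp}\omega(x,y)^i\,dy\le C\ell^{-i/2}\log\ell\qquad(1\le i\le4).
\end{equation}

Let $\rho_\ell(\theta)$ be the block of $\rho$ corresponding to $(\xi_0,\xi_1,\xi_2)$, in frames adapted to the geodesic from $x$ to $y$. With $P(\theta)=P_\ell(\cos\theta)$, its nonzero entries are $P$, $\pm\sqrt{2/\lambda}\,P'$, $-\frac2\lambda P''$ and $-\frac2\lambda P'/\sin\theta$. Laplace's formula $P(\theta)=\frac1\pi\int_0^\pi(\cos\theta+i\sin\theta\cos s)^\ell ds$ shows that
\[
P(\psi/\ell)=J_0(\psi)+O\big((1+|\psi|)^2/\ell\big)
\]
for complex $\psi$ within distance $1$ of $[0,\sqrt\ell]$, where $J_0$ is the Bessel function. By Cauchy's estimates, for $0<\psi\le\sqrt\ell$,
\begin{equation}\label{scaling}
\begin{gathered}
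\rho_\ell(\psi/\ell)=\rho_\infty(\psi)+O\big((1+\psi)^2/\ell\big),\\
\rho_\infty(\psi):=\begin{pmatrix}J_0&\sqrt2J_0'&0\\-\sqrt2J_0'&-2J_0''&0\\0&0&-2J_0'/\psi\end{pmatrix}.
\end{gathered}
\end{equation}
Since $J_0''(0)<0$ and $|J_0|<1$ on $(0,\infty)$, \eqref{scaling} and \eqref{decay} imply
\begin{equation}\label{nondeg}
1-P_\ell(\cos\theta)^2\ge c\min(1,\ell^2\sin^2\theta).
\end{equation}
Finally, Bernstein's inequality $\sup|\nabla f|\le\ell\sup|f|$ and a union bound over a $1/(2\ell)$-net give
\begin{equation}\label{sup}
\big\|\sup_x|\bar\xi(x)|\big\|_2\le C\sqrt{\log\ell}.
\end{equation}

\subsection{Gaussian inequalities}

Let $\xi,\xi'$ be jointly Gaussian standard vectors with cross-covariance $\rho$. Let $\Lambda,\Lambda'$ belong to their respective $q$-th chaoses, with kernels $g,g'$. Then $\E\Lambda\Lambda'=q!\langle g,\rho^{\otimes q}g'\rangle$, so
\begin{equation}\label{gebelein}
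|\E\Lambda\Lambda'|\le\|\rho\|_\op^q\,\|\Lambda\|_2\|\Lambda'\|_2 .
\end{equation}
Cram\'er's inequality for Hermite polynomials states that
\begin{equation}\label{cramer}
|H_n(u)|\le C\sqrt{n!}\,e^{u^2/4}.
\end{equation}
Let $M$ be a smooth map from $\HH$ to a finite-dimensional normed space, with derivatives of polynomial growth, and let $f'$ be an independent copy of $f$. Pisier's inequality \cite[Theorem 2.2]{Pis} states that, for $p\ge1$,
\begin{equation}\label{pisier}
\E\|M(f)-\E M(f)\|^p\le(\pi/2)^p\,\E\|\langle DM(f),f'\rangle\|^p .
\end{equation}
For fixed $n\times n'$ matrices $M_s$ and independent standard Gaussian variables $\zeta_s$, the matrix Khintchine inequality \cite[Theorem 4.1.1]{Tro} gives
\begin{equation}\label{tropp}
\E\Big\|\sum_s\zeta_sM_s\Big\|_\op^2\le C\log(n+n')\max\Big(\Big\|\sum_sM_sM_s^T\Big\|_\op,\Big\|\sum_sM_s^TM_s\Big\|_\op\Big).
\end{equation}
The two norms on the right are the squared norms of the block row and the block column formed by the $M_s$.

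\section{Proof of Lemma \ref{lemHigh}}\label{appB}

Let $\xi,\xi'\in\R^3$ be jointly Gaussian standard vectors with cross-covariance $\rho$, where $|\rho_{00}|<1$. Put
\[
K(\rho)=\frac{\E\big[|\bar\xi||\bar\xi'|\ \big|\ \xi_0=\xi_0'=0\big]}{2\pi\sqrt{1-\rho_{00}^2}},\qquad K_q(\rho)=\E[G_q(\xi)G_q(\xi')].
\]
The function $K_q$ is a homogeneous polynomial of degree $q$. By \eqref{cramer}, $\|G_q\|_2\le C$, and so $|K_q(\rho)|\le C\|\rho\|_\op^q$ by \eqref{gebelein}. The same bounds hold, uniformly in $\kappa$, when $\delta_0$ is replaced by $\chi_\kappa$. Letting $\kappa\to0$ shows that $K=\sum_qK_q$ whenever $\|\rho\|_\op<1$.

Set $K^*=K-K_0-K_2-K_4$. For $t<1$, termwise integration and antipodal symmetry give
\begin{equation}\label{Sig}
\Sigma_\ell(t)=8\pi^2\frac\lambda{\ell^2}\int_0^{\ell\pi/2}K^*\big(t\rho_\ell(\psi/\ell)\big)\ \ell\sin(\psi/\ell)\,d\psi .
\end{equation}
Conditioning does not increase variances, so $K(\rho)\le C(1-\rho_{00}^2)^{-1/2}$. Also $|K^*(\rho)|\le C\|\rho\|_\op^6$ if $\|\rho\|_\op\le\frac12$. By \eqref{nondeg} and \eqref{decay},
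\[
|K^*(t\rho_\ell(\psi/\ell))|\le C\min(\psi^{-1},\psi^{-3}),
\]
uniformly in $t$ and $\ell$. Therefore \eqref{Sig} extends to $t=1$ by dominated convergence. Moreover, for $0<s<1$, the ranges $\psi<s$ and $\psi>1/s$ contribute $O(s)$.

In the range $s\le\psi\le1/s$ we have $|\rho_{00}|\le1-cs^2$. On this set of matrices, the conditional covariance of $(\bar\xi,\bar\xi')$ is a Lipschitz function of $\rho$, with constant $O(s^{-4})$. The matrix square root is H\"older continuous of exponent $\frac12$. Hence so is $K^*$, with constant $O(s^{-C})$. Define
\begin{equation}\label{tau}
\tau^2:=8\pi^2\int_0^\infty K^*(\rho_\infty(\psi))\,\psi\,d\psi .
\end{equation}
Using \eqref{scaling} for the second estimate, where we take $s\ge\ell^{-1/2}$, we obtain
\[
\Sigma_\ell(1)-\Sigma_\ell(t)\le C\big(s+s^{-C}(1-t)^{1/2}\big),\qquad
|\Sigma_\ell(1)-\tau^2|\le C\big(s+s^{-C}\ell^{-1/2}\big).
\]
Choosing $s$ to be a small power of $1-t$, respectively of $1/\ell$, proves the two estimates of the lemma.

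It remains to show that $\tau>0$. By dominated convergence,
\[
\tau^2\ge\lim_{\ell\to\infty}\E F_6^2=4\pi\int_{\R^2}K_6(\rho_\infty(|y|))\,dy .
\]
Let $\mathcal P$ be the symmetric six-linear form associated with the sixth Taylor term of \eqref{gen}. For $u$ on the unit circle, put $z(u)=(1,i\sqrt2\,u)\in\mathbb C^3$. The spectral representation of $J_0(|y|)$ shows that $K_6(\rho_\infty(|y|))$ is the Fourier transform of a positive measure on $\R^2$. Up to a constant, this measure is the image of
\[
|\mathcal P(z(u_1),\dots,z(u_6))|^2\,du_1\cdots du_6
\]
under the map $(u_1,\dots,u_6)\mapsto\sum u_i$. Its Fourier transform is integrable, so it has a continuous density, and we must show that this density is positive at $0$.

At the point $(u,u,u,-u,-u,-u)$, the form $\mathcal P$ is a positive multiple of the mean over $s$ of the Taylor term at $z_0=\cos s$, $|\bar z|^2=2\sin^2s$. This mean is
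\[
\frac1{4\pi}\int_0^{2\pi}\Big(-\frac{\cos^6s}{48}+\frac{\cos^4s\sin^2s}{16}+\frac{\cos^2s\sin^4s}{32}+\frac{\sin^6s}{96}\Big)ds=\frac1{768}.
\]
So $\mathcal P$ is also nonzero at $(u,u,u',-u,-u,-u')$ for $u'\ne u$ close to $u$. At such a point the map $\sum u_i$ vanishes and is a submersion. The density at $0$ is therefore positive. \qed

\end{document}
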